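\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Eigenvalue bounds without interpolation]{Eigenvalue bounds for complex potentials\\ without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Frank's bound on the eigenvalues of Schr\"odinger operators with complex potentials, in all dimensions $d\geq 2$ and for the full range of exponents. The uniform Sobolev inequality behind this bound is derived from Plancherel's theorem and the Fourier transform of the Poisson kernel, with an explicit constant.
\end{abstract}

\maketitle

\subsection*{Introduction and main result}

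How far from the origin can an eigenvalue of $-\Delta+V$ in $L_2(\R^d)$ lie, given an integral norm of $V$? For negative eigenvalues and real $V$, Sobolev's inequality gives the answer. For complex $V$ the question is harder, since eigenvalues may come arbitrarily close to the half-line $[0,\infty)$, where the $L_2$-norm of the free resolvent blows up.

In one dimension, Abramov, Aslanyan and Davies \cite{AbAsDa} proved $|\lambda|^{1/2}\leq\frac12\int|V|\,dx$ for eigenvalues $\lambda\notin[0,\infty)$, using only that the resolvent has a bounded integral kernel. For $d\geq2$ this kernel is unbounded. Eigenvalues outside a sector around the half-line were treated in \cite{FrLaLiSe}, and Laptev and Safronov \cite{LaSa} conjectured that inequality \eqref{eq:main} below holds without such a restriction for $0<\gamma\leq d/2$. Frank \cite{Fr} proved it for $\gamma\leq 1/2$, and B\"ogli and Cuenin \cite{BoCu} showed that it fails for $\gamma>1/2$.

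The purpose of this note is to give a short proof of Frank's theorem from first principles.

\begin{theorem}[Frank]\label{main}
For $d\geq2$ and $0<\gamma\leq1/2$ there is a constant $D_{\gamma,d}$ such that
\begin{equation}\label{eq:main}
|\lambda|^\gamma\leq D_{\gamma,d}\int_{\R^d}|V(x)|^{\gamma+d/2}\,dx
\end{equation}
whenever $V\in L_{\gamma+d/2}(\R^d)$ is complex-valued and $\lambda\in\C\setminus[0,\infty)$ is an eigenvalue of $-\Delta+V$.
\end{theorem}

The same argument covers the limiting case $\gamma=0$, which is also from \cite{Fr}.

\begin{theorem}[Frank]\label{main0}
For $d\geq3$ there is a constant $D_{0,d}$ such that all eigenvalues of $-\Delta+V$ lie in $[0,\infty)$ as soon as $D_{0,d}\int_{\R^d}|V|^{d/2}\,dx<1$.
\end{theorem}

Our constants are explicit but not optimal. We do not discuss the sharp value of $D_{0,3}$ or the extensions to other norms that are given in \cite{Fr}.

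\medskip

Frank deduces both theorems by H\"older's inequality from the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KeRuSo}, stated as \eqref{eq:krs} below. The difficulty lies in that inequality. Its proof applies Stein's interpolation theorem to the complex powers $(-\Delta-\lambda)^{-\zeta}$, $0\leq\re\zeta\leq(d+1)/2$. This requires bounds on Bessel functions of complex order and argument, and a modification when $d=2$. Other proofs combine oscillatory integral estimates with real interpolation \cite{Gu,ReXiZh}, or use a localization in phase space together with dispersive estimates or the Stein--Tomas theorem; see \cite{Cu} and the references there.

We keep Frank's reduction, but prove \eqref{eq:krs} with no interpolation theorem, no Bessel functions, no stationary phase and no restriction theorem. Of the whole family of complex powers we need only the real power $(d+1)/2$. Its kernel is a plain exponential, as in \cite{AbAsDa}. A calculus identity writes the resolvent as a superposition of such powers plus a remainder, and the remainder is handled by Plancherel's theorem and the inequality $2ab\leq a^2+b^2$. Neither the endpoint $\gamma=1/2$ nor the dimension $d=2$ needs separate treatment.

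Several ideas come from earlier work. The role of the power $(d+1)/2$ is known from \cite{KeRuSo}. Playing an $L_1\to L_\infty$ bound against an $L_2$ bound is the method of Tomas \cite{To}, which by itself misses the endpoint. Cutting two functions into dyadic level sets, and splitting according to the sum of the two indices, is modelled on Cwikel \cite{Cw}; see \cite{KeTa,BaSe} for related real-variable endpoint arguments. A cancellation condition that makes $L_2$ bounds summable over dyadic scales appears in Tao's account \cite{Ta} of the Stein--Tomas theorem, where it serves as input for complex interpolation. What we believe to be new is the splitting in Lemma \ref{split}, together with the observation that it gives the strong endpoint bound by direct summation.

\subsection*{Proofs}

We prove both theorems at once. Throughout,
$$
q=\gamma+\frac d2\,,\qquad n=\frac{d+1}2\,,\qquad p=\frac{2q}{q+1}\,,\qquad p'=\frac{2q}{q-1}\,.
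$$
The hypotheses on $\gamma$ and $d$ say precisely that $n-\frac12\leq q\leq n$ and $q>1$. The Fourier transform is unitary, and powers of complex numbers are principal values.

By the Sobolev embedding $H^1\subset L_{p'}$ and its dual $L_p\subset H^{-1}$, the resolvent $(-\Delta-\lambda)^{-1}:H^{-1}\to H^1$ is continuous from $L_p$ to $L_{p'}$ for each fixed $\lambda\in\C\setminus[0,\infty)$. We shall show that
\begin{equation}\label{eq:krs}
\left\|(-\Delta-\lambda)^{-1}\right\|_{L_p\to L_{p'}}\leq C\,|\lambda|^{-\gamma/q}
\end{equation}
with $C$ depending only on $\gamma$ and $d$.

This implies the theorems. As usual, $-\Delta+V$ is defined by its quadratic form on $H^1$, so an eigenfunction is a non-zero $u\in H^1$ with $(-\Delta-\lambda)u=-Vu$ in $H^{-1}$. Since $1/p=1/q+1/p'$, inequality \eqref{eq:krs} and H\"older's inequality give
$$
\|u\|_{p'}\leq C|\lambda|^{-\gamma/q}\|Vu\|_p\leq C|\lambda|^{-\gamma/q}\|V\|_q\|u\|_{p'}\,.
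$$
Hence $|\lambda|^\gamma\leq C^q\int|V|^q\,dx$, which yields both theorems with $D_{\gamma,d}=C^q$.

In proving \eqref{eq:krs} we may assume, by scaling, that $|\lambda|=1$. Write $\lambda=-\kappa^2$ with $|\kappa|=1$ and $\re\kappa>0$, and rotate the symbol into the right half-plane by setting
$$
h(\xi):=\frac{|\xi|^2-\lambda}{\kappa}=\frac{|\xi|^2}\kappa+\kappa\,,
\qquad\text{so that}\quad \re h(\xi)=(1+|\xi|^2)\re\kappa>0\,.
$$
For $\re z>0$ let
$$
\phi(z):=\frac{1+nz}{z(1+z)^n}\,,\qquad \psi(z):=\frac1z-\phi(z)\,.
$$
Then for every $t>0$ we have the splitting
\begin{equation}\label{eq:split}
\frac1h=\frac1t\,\phi\Big(\frac ht\Big)+\frac1t\,\psi\Big(\frac ht\Big)\,.
\end{equation}

\begin{lemma}\label{split}
There are constants $A$ and $B$, depending only on $\gamma$ and $d$, such that
\begin{equation}\label{eq:psi}
\sum_{l\in\Z}|\psi(2^{-l}z)|\leq A\qquad\text{if}\ \re z>0\,,
\end{equation}
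and such that for all $t>0$ and $f,g\in L_1(\R^d)$,
\begin{equation}\label{eq:phi}
\left|\int_{\R^d}\frac1t\,\phi\Big(\frac ht\Big)\hat f\,\overline{\hat g}\,d\xi\right|\leq B\,t^{q-1}\|f\|_1\|g\|_1\,.
\end{equation}
\end{lemma}

We verify the lemma in the next section, and first use it to prove \eqref{eq:krs}. By density and duality it suffices to bound $|\int h^{-1}\hat f\,\overline{\hat g}\,d\xi|$ for simple functions $f,g$ with $\|f\|_p=\|g\|_p=1$. For $j\in\Z$ let $f_j$ equal $f$ on the set where $2^j\leq|f|^{1/(q+1)}<2^{j+1}$, and zero elsewhere. Only finitely many $f_j$ are non-zero. Since $1+\frac{q-1}{q+1}=2-\frac2{q+1}=p$,
\begin{equation}\label{eq:levels}
\sum_j2^{j(q-1)}\|f_j\|_1\leq1\qquad\text{and}\qquad\sum_j4^{-j}\|f_j\|_2^2\leq4\,.
\end{equation}
Decompose $g=\sum_kg_k$ in the same way. In the term $(j,k)$ of the sum
$$
\int h^{-1}\hat f\,\overline{\hat g}\,d\xi=\sum_{j,k}\int h^{-1}\hat f_j\,\overline{\hat g_k}\,d\xi
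$$
we insert \eqref{eq:split} with $t=2^{j+k}$. By \eqref{eq:phi} and \eqref{eq:levels}, the terms containing $\phi$ contribute at most
$$
B\sum_{j,k}2^{(j+k)(q-1)}\|f_j\|_1\|g_k\|_1\leq B\,.
$$
The terms containing $\psi$ contribute at most
\begin{align*}
\int\sum_{j,k}|\psi(2^{-j-k}h)|\,\frac{|\hat f_j|}{2^j}\,\frac{|\hat g_k|}{2^k}\,d\xi
&\leq\frac12\int\sum_{j,k}|\psi(2^{-j-k}h)|\left(\frac{|\hat f_j|^2}{4^j}+\frac{|\hat g_k|^2}{4^k}\right)d\xi\\
&\leq\frac A2\left(\sum_j\frac{\|f_j\|_2^2}{4^j}+\sum_k\frac{\|g_k\|_2^2}{4^k}\right)\leq4A\,.
\end{align*}
Here we used \eqref{eq:psi} at fixed $\xi$ to sum over $k$ in the first term and over $j$ in the second, and then Plancherel's theorem and \eqref{eq:levels}. Thus \eqref{eq:krs} holds with $C=4A+B$, and Theorems \ref{main} and \ref{main0} hold with $D_{\gamma,d}=(4A+B)^{\gamma+d/2}$. \qed

\subsection*{Proof of Lemma \ref{split}}

The idea is easiest to see for $d=3$, where $n=2$ and the splitting reads
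$$
\frac1z=\left(\int_0^1\frac{ds}{(z+s)^2}+\frac1{(z+1)^2}\right)+\frac z{(1+z)^2}\,.
$$
The expression in parentheses is $\phi$. It consists of squares of resolvents, which have bounded kernels in $\R^3$. The term $(z+1)^{-2}$ is included so that the remainder $\psi$ vanishes at zero as well as at infinity. The general case works in the same way.

\medskip

\emph{Proof of \eqref{eq:psi}.} For $\re z\geq0$ we have $|1+z|\geq1$ and $|1+nz|\leq n|1+z|$. Hence $z\psi(z)=1-(1+nz)(1+z)^{-n}$ is bounded by $n+1$. This function vanishes at the origin, and its derivative $n(n-1)z(1+z)^{-n-1}$ is bounded by $n(n-1)|z|$. Therefore
$$
|\psi(z)|\leq\min\left\{\frac{n(n-1)}2\,|z|\,,\ \frac{n+1}{|z|}\right\}.
$$
Summing two geometric series gives \eqref{eq:psi} with $A=4\sqrt{n(n^2-1)/2}\leq(d+1)^{3/2}$.

\medskip

\emph{Proof of \eqref{eq:phi}.} We start from the Fourier transform of the Poisson kernel,
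\begin{equation}\label{eq:poisson}
\frac1{(2\pi)^d}\int_{\R^d}\frac{e^{ix\cdot\xi}\,d\xi}{(a|\xi|^2+b)^n}=c_d\,a^{-d/2}\,b^{-1/2}\,e^{-\sqrt{b/a}\,|x|}\,,\qquad\re a,\ \re b>0\,,
\end{equation}
where $c_d=(2\pi)^{-d}\int(1+|\xi|^2)^{-n}\,d\xi$. To check this for $a=b=1$, take $x$ along the first axis. Integrating $(1+|\xi|^2)^{-n}$ over $\xi_2,\dots,\xi_d$ leaves a multiple of $(1+\xi_1^2)^{-1}$, whose Fourier transform is a multiple of $e^{-|x_1|}$. The formula for $a,b>0$ follows by scaling, and the general case because both sides are analytic in $a$ and in $b$.

Take $a=1/\kappa$ and $b=\kappa+\tau$ with $\tau>0$. Then $|a|=1$, $|b|\geq\max\{1,\tau\}$ and $\re\sqrt{b/a}>0$. Since $-\frac12\leq q-n\leq0$, the modulus of \eqref{eq:poisson} is at most $c_d\min\{1,\tau^{-1/2}\}\leq c_d\,\tau^{q-n}$. As \eqref{eq:poisson} is the convolution kernel of the multiplier $(h+\tau)^{-n}$, we obtain
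\begin{equation}\label{eq:power}
\left|\int_{\R^d}(h+\tau)^{-n}\hat f\,\overline{\hat g}\,d\xi\right|\leq c_d\,\tau^{q-n}\|f\|_1\|g\|_1\,.
\end{equation}

It remains to express $\phi$ through these powers. Integrating the identity $\frac d{ds}\big(\frac s{z+s}\big)^{n-1}=(n-1)z\,s^{n-2}(z+s)^{-n}$ over $0<s<1$, we find
$$
\phi(z)=\frac1{z(1+z)^{n-1}}+\frac{n-1}{(1+z)^n}=(n-1)\left(\int_0^1\frac{s^{n-2}\,ds}{(z+s)^n}+\frac1{(z+1)^n}\right),
$$
and consequently
$$
\frac1t\,\phi\Big(\frac ht\Big)=(n-1)\,t^{n-1}\left(\int_0^1\frac{s^{n-2}\,ds}{(h+ts)^n}+\frac1{(h+t)^n}\right).
$$
We insert this into \eqref{eq:phi} and apply \eqref{eq:power} with $\tau=ts$ and $\tau=t$. Fubini's theorem applies because $n>1$, $2n>d$ and $|h+ts|\geq(1+|\xi|^2)\re\kappa$. The result is \eqref{eq:phi} with
$$
B=(n-1)\,c_d\left(\int_0^1s^{q-2}\,ds+1\right)=\frac{(n-1)\,c_d\,q}{q-1}\,,
$$
which is finite since $q>1$. \qed

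\end{document}
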